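\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}

\def\tr{\mathrm{tr}}
\def\one{\openone}
\def\bra#1{\langle#1|}
\def\ket#1{|#1\rangle}
\def\proj#1{\ket{#1}\!\bra{#1}}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Locality thresholds for arbitrary noisy entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how much white noise makes a bipartite quantum state local. Ac\'\i n,
Gisin and Toner showed that the noisy singlet is local for projective
measurements exactly up to visibility $1/K_G(3)\approx0.692$, where $K_G(3)$ is
Grothendieck's constant of order 3. We prove that every two-qubit state is
local up to this visibility, marginals included. In local dimension $d$, we
show that the corresponding threshold is $\Theta(\ln^2d/d^2)$, for projective
and for general measurements; it was known to lie between the orders
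$\ln d/d^2$ and $1/d$. For the maximally entangled state, the threshold lies
asymptotically between $2\ln d/d$ and $7.2\ln d/d$. This fixes its order and
shows that it is at least twice the steering threshold.
\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem~\cite{Bell} states that some measurements on entangled
particles cannot be explained by local hidden variables (LHV). Entanglement
alone does not guarantee this. Werner~\cite{Werner} found entangled mixed
states with a LHV model for all projective measurements, and
Barrett~\cite{Barrett} did the same for general measurements (POVMs). A natural
way to quantify the nonlocality of a state $\rho$ on $\CC^d\otimes\CC^d$ is
therefore to mix it with white noise,
\begin{equation}\label{noisy}
  \rho_p=p\,\rho+(1-p)\frac{\one}{d^2},
\end{equation}
and to look for the largest visibility $p$ at which $\rho_p$ is local. We call
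it $p_c(\rho)$ for projective measurements and $\tilde p_c(\rho)$ for POVMs, so
that $\tilde p_c(\rho)\le p_c(\rho)$. All states are local up to
\begin{equation}
  p_c^d=\inf_\rho p_c(\rho),\qquad
  \tilde p_c^{\,d}=\inf_\rho\tilde p_c(\rho),
\end{equation}
respectively. These quantities always refer to the full probability
distribution of the outcomes.

The best understood case is the singlet. Building on an observation of
Tsirelson~\cite{Tsirelson}, Ac\'\i n, Gisin and Toner~\cite{AGT} proved that
its threshold is $1/K_G(3)$, where $K_G(n)$ is Grothendieck's constant of order
$n$. Krivine's work~\cite{Krivine} then gave $1/K_G(3)\ge0.6595$. After many
improvements, among them~\cite{Vertesi,Hirsch,Designolle}, recent bounds of
Pokutta, reported in~\cite{Capibara}, give $0.69193<1/K_G(3)<0.69236$. Zhang
{\it et al.}~\cite{Zhang} have just shown that the singlet has the same
threshold for POVMs.

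Much less is known for other states. For two qubits, Ref.~\cite{AGT} gives a
model up to $p=1/K_G(8)$ that reproduces the joint correlation but not the
marginals, and there are numerical models for particular
families~\cite{Fillettaz}. In higher dimension, Ref.~\cite{AGT} covers only
traceless two-outcome observables, whose joint correlation is always local up
to $1/K_G$, where $K_G=\lim_nK_G(n)$.

Almeida {\it et al.}~\cite{Almeida} treated all projective measurements. For
the maximally entangled state $\phi_d$, their model works up to
$p\sim\ln d/d$, which is exactly the steering threshold~\cite{WJD}. For
arbitrary states it works up to $p\sim\ln d/d^2$. Kotowski and
Oszmaniec~\cite{KO} extended both results to POVMs, losing a constant factor.
The best upper bounds known to us are $p_c(\phi_d)=O(\ln^2d/d)$, from the
Khot-Vishnoi game~\cite{KV,BRSW,Palazuelos,Cavalcanti}, and $p_c^d=O(1/d)$,
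from the CHSH inequality~\cite{CHSH,ADGL}. Ref.~\cite{Almeida} asked whether
its model has the right dependence on $d$.

\begin{table}[b]
\caption{Locality thresholds for projective measurements, to leading order in
$L=\ln d$. The new lower bounds in the last two rows also hold for POVMs.}
\label{summary}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Earlier & This work\\ \hline
$p_c^2$ & $\le1/K_G(3)$ & $=1/K_G(3)$\\
$d\,p_c(\phi_d)$ & $L$ to $O(L^2)$ & $2L$ to $7.2L$\\
$d^2p_c^d$ & $L$ to $O(d)$ & $L^2/4$ to $208L^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Here we first extend the theorem of Ref.~\cite{AGT} from the singlet to all
two-qubit states, obtaining $p_c^2=1/K_G(3)$. We then construct two models for
POVMs in higher dimension. The one for arbitrary states improves on
Ref.~\cite{Almeida} by a factor of order $\ln d$. The one for $\phi_d$ uses
Grothendieck's inequality and improves on it by a factor of two. Finally, we
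give Bell inequalities which show that both models are optimal up to constant
factors (see Table~\ref{summary}). We do not improve the numerical bounds on
$K_G(3)$ itself.

Let us fix some notation. Alice and Bob obtain outcomes $a$ and $b$ for
settings $x$ and $y$. A distribution is local if
\begin{equation}\label{lhv}
  P(a,b|x,y)=\EE_\lambda\,P(a|x,\lambda)\,P(b|y,\lambda).
\end{equation}
By compactness, a state is local as soon as (\ref{lhv}) holds for every finite
set of settings. The local states form a closed convex set. A model for
$\rho_p$ thus gives one at every smaller $p$, and to treat all $\rho$ it is
enough to treat pure ones. Every POVM is a coarse-graining of one with rank-one
elements, which we write as
\begin{equation}\label{povm}
  A_a=d\,\alpha_a\proj{\bar u_a},\qquad B_b=d\,\beta_b\proj{w_b}.
\end{equation}
Here $u_a$ and $w_b$ are unit vectors and the bar is complex conjugation. For
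each POVM,
\begin{equation}\label{frame}
  \sum_a\alpha_a=1,\qquad\sum_a\alpha_a\proj{u_a}=\frac{\one}{d},
\end{equation}
and likewise for Bob. We set $\ket{\phi_r}=r^{-1/2}\sum_{j=1}^r\ket{jj}$ for
$r\le d$, and $L=\ln d$. Complex Gaussians are circularly symmetric about their
mean, and a standard one has $\EE\proj{\lambda}=\one$.

\section{Two-qubit states}

A nontrivial projective measurement on a qubit has outcomes $\pm1$ and is
described by a unit vector, $\vec x$ for Alice and $\vec y$ for Bob. Take
$\rho$ pure, with Schmidt form $\cos\theta\ket{00}+\sin\theta\ket{11}$ and
$0\le\theta\le\pi/4$. Put $c=\cos2\theta$ and $s=\sin2\theta$. After the
relabeling $y_2\to-y_2$, the statistics of $\rho_p$ are
\begin{equation}\label{target}
\begin{gathered}
  \langle a\rangle=pc\,x_3,\qquad\langle b\rangle=pc\,y_3,\\
  \langle ab\rangle=s\,p\,\vec x\cdot\vec y+(1-s)\,p\,x_3y_3.
\end{gathered}
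\end{equation}
Near maximal entanglement the marginals are of first order in $c$, while $1-s$
is of second order. One therefore cannot obtain (\ref{target}) by adding a
separable state of weight $1-s$ to a Werner state. Instead, we show that the
model of Ref.~\cite{AGT} can be given marginals with no loss of correlation.

{\bf Lemma 1:} Let $0<p<1/K_G(3)$ and $0\le m\le2p/3$. There is a LHV model
with $\langle ab\rangle=p\,\vec x\cdot\vec y$, $\langle a\rangle=m\,x_3$ and
$\langle b\rangle=m\,y_3$.

{\it Proof:} By Theorem 1 of Ref.~\cite{AGT}, with Bob's output reversed, there
are random functions $f,g$ from the sphere to $[-1,1]$ such that
\begin{equation}\label{fg}
  \EE\,f(\vec x)g(\vec y)=p\,\vec x\cdot\vec y.
\end{equation}
They are the mean outputs given the hidden variable. They can be taken jointly
measurable, as in~\cite{Hirsch,Zhang}. Indeed, put $\eta^2=pK_G(3)<1$ and choose
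finitely many directions whose convex hull contains the ball of radius $\eta$.
Use the model of visibility $1/K_G(3)$ on these directions, and average its
outputs according to measurable convex decompositions of $\eta\vec x$ and
$\eta\vec y$.

Equation (\ref{fg}) is preserved by a common rotation of the arguments, by
$(f,g)\to(-f,-g)$ and by $(f,g)\to(g,f)$. Applying these operations at random,
we make the law of $(f,g)$ invariant under all three. With $d\vec x$ the
uniform probability measure, define
\[
  \vec F=\int f(\vec x)\,\vec x\,d\vec x,\qquad
  \vec G=\int g(\vec y)\,\vec y\,d\vec y,
\]
and $h=F_3+G_3$. Since $\int|x_3|\,d\vec x=1/2$, we have $|h|\le1$. The sign
symmetry gives $\EE h=\EE f(\vec x)=\EE g(\vec y)=0$ and
$\EE[hf(\vec x)g(\vec y)]=0$. Hence, for $0\le\tau\le1$, multiplying the law of
the hidden variable by $1+\tau h$ yields a LHV model with the same joint
correlation.

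It remains to compute its marginals. Rotation invariance implies
$\EE[f(\vec x)(\vec F+\vec G)]=\mu\,\vec x$ for a constant $\mu$. By the
exchange symmetry the same holds for $g$. Take the scalar product with $\vec x$
and integrate:
\[
  \mu=\EE\,\vec F\cdot(\vec F+\vec G)=\tfrac12\EE|\vec F+\vec G|^2
  \ge2\,\EE\,\vec F\cdot\vec G=\frac{2p}{3}.
\]
The last step uses (\ref{fg}) and
$\iint(\vec x\cdot\vec y)^2\,d\vec x\,d\vec y=1/3$. The new marginals are
$\tau\mu x_3$ and $\tau\mu y_3$, and we take $\tau=m/\mu$. $\Box$

{\bf Theorem 1:} For every two-qubit state $\rho$ and every $p\le1/K_G(3)$,
there is a LHV model for the full probability distribution of projective
measurements on $\rho_p$. Consequently, $p_c^2=1/K_G(3)$.

{\it Proof:} It suffices to reproduce (\ref{target}) for $0<p<1/K_G(3)$. With
probability $s$, the parties use Lemma~1. With probability $1-s$, they share
two signs $\sigma,\sigma'$ distributed as
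\[
  \tfrac14\left[1+m'(\sigma+\sigma')+p\,\sigma\sigma'\right],\qquad
  0\le m'\le\frac{1+p}{2},
\]
and give outputs with means $\sigma x_3$ and $\sigma'y_3$. The joint
correlation is then that of (\ref{target}). The coefficient $sm+(1-s)m'$ of the
marginals can take any value between $0$ and $(1+p)/2-s(3-p)/6$. This range
contains $pc$, because
\[
  pc+\frac{3-p}{6}\,s\le\sqrt{p^2+\frac{(3-p)^2}{36}}\le\frac{1+p}{2}.
\]
The first inequality is Cauchy-Schwarz. The second is equivalent to $p\le6/7$,
which holds since $K_G(3)\ge\sqrt2$. Finally, the singlet is nonlocal above
$1/K_G(3)$~\cite{AGT}. $\Box$

Thus no two-qubit state tolerates more white noise than the singlet in any Bell
test with projective measurements. With the bounds quoted above, all of them
are local for $p\le0.69193$.

\section{Local models in higher dimension}

We begin with arbitrary states. As in Werner's model, Bob will apply the Born
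rule to a hidden vector. We draw this vector from Gaussian measures, as was
done for Werner states in~\cite{ZhangChen}. Alice will distribute her unused
probability in proportion to $\alpha_a$, a device due to
Barrett~\cite{Barrett}.

{\bf Theorem 2:} Let $t>0$ and
\[
  C=1+\frac{t^2}{d}\left[1+(1+t)e^{2t}\right].
\]
For every state $\rho$ on $\CC^d\otimes\CC^d$, the state $\rho_p$ is local for
all POVMs if $p\le t^2/(t^2+Cd^2)$. In particular,
$\tilde p_c^{\,d}\ge(\frac14-o(1))\,L^2/d^2$.

{\it Proof:} Let $\rho=\proj\psi$ with $\ket\psi=\sum_js_j\ket{jj}$ and
$s_j\ge0$. Put $\Psi=\mathrm{diag}(s_j)$ and $\mu_a=t\,\Psi u_a$. At
$p=t^2/(t^2+Cd^2)$ we must reproduce
\begin{equation}\label{assemblage}
  P(a,b)=\frac{d\,\alpha_a}{t^2+Cd^2}\,
  \tr\left[B_b\left(C\one+\proj{\mu_a}\right)\right].
\end{equation}
By (\ref{frame}),
\begin{equation}\label{musum}
  \sum_a\alpha_a\proj{\mu_a}=\frac{t^2}{d}\Psi^2,\qquad
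  \sum_a\alpha_a|\mu_a|^2=\frac{t^2}{d}.
\end{equation}
For a positive measure $\nu$ on $\CC^d$, write
$M(\nu)=\int\proj\lambda\,d\nu(\lambda)$. We construct positive measures
$\nu_a$ with
\begin{equation}\label{nua}
  M(\nu_a)=\one+\proj{\mu_a},
\end{equation}
such that $\sum_a\alpha_a\nu_a$ is dominated by a measure independent of the
POVM. Let $\gamma$ and $\gamma'$ be the Gaussian measures of mean zero and
covariances $\one$ and $\one+t\Psi^2$.

If $|\mu_a|\le1$, take
$\nu_a=(1-|\mu_a|^2+|\bk{\mu_a}{\lambda}|^2)\,\gamma$. Then (\ref{nua}) follows
from Wick's formula,
\[
  \int\bra\lambda X\ket\lambda\,\proj\lambda\,d\gamma=(\tr X)\one+X.
\]
By (\ref{musum}), these outcomes contribute at most
$(1+t^2\bra\lambda\Psi^2\ket\lambda/d)\,\gamma$ to $\sum_a\alpha_a\nu_a$.

If $|\mu_a|>1$, take for $\nu_a$ the Gaussian measure of mean $\mu_a$ and
covariance $\one$, which also satisfies (\ref{nua}). The density
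$d\nu_a/d\gamma'$ is a product over the coordinates. Its $j$th factor is $1$ if
$s_j=0$. Otherwise, with $v=ts_j^2$, it equals
\[
  (1+v)\exp\left(\frac{|\lambda_j|^2}{1+v}-|\lambda_j-\mu_{a,j}|^2\right).
\]
By Cauchy-Schwarz, the exponent is at most $|\mu_{a,j}|^2/v=t|u_{a,j}|^2$.
Using $1+v\le e^v$ and multiplying over $j$, we get $\nu_a\le e^{2t}\gamma'$.
By (\ref{musum}), the weights $\alpha_a$ of these outcomes sum to at most
$t^2/d$.

Altogether,
\[
  \sum_a\alpha_a\nu_a\le\nu_*:=
  \Big(1+\frac{t^2}{d}\bra\lambda\Psi^2\ket\lambda\Big)\gamma
  +\frac{t^2e^{2t}}{d}\,\gamma',
\]
and $M(\nu_*)\le C\one+t^2\Psi^2/d$. Add to $\nu_*$ point masses along the
eigenvectors of the difference, to obtain a measure $\nu\ge\nu_*$ with
$M(\nu)=C\one+t^2\Psi^2/d$. It does not depend on the POVM. The positive
measures
\[
  \nu'_a=\alpha_a\Big(\nu_a+\nu-\sum_{a'}\alpha_{a'}\nu_{a'}\Big)
\]
sum to $\nu$ and satisfy $M(\nu'_a)=\alpha_a(C\one+\proj{\mu_a})$.

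Now draw $\lambda$ from $|\lambda|^2\nu/\tr M(\nu)$. Alice outputs $a$ with
probability $d\nu'_a/d\nu$, and Bob outputs $b$ with probability
$\bra\lambda B_b\ket\lambda/|\lambda|^2$. Since $\tr M(\nu)=(t^2+Cd^2)/d$, this
gives (\ref{assemblage}). For the last claim take $t=L/2-2\ln L$, so that
$C=1+O(1/L)$. $\Box$

We turn to the maximally entangled state, for which
\begin{equation}\label{iso}
\begin{gathered}
  P(a,b)=\alpha_a\beta_b\,(1+pd\,D_{ab}),\\
  D_{ab}=|\bk{u_a}{w_b}|^2-1/d.
\end{gathered}
\end{equation}
A model in which Bob applies the Born rule cannot pass the steering threshold
$\sim L/d$, so both parties must now depart from it.

Fix finitely many POVMs for each party, and let $a$ and $b$ run over the
outcomes of all of them. We say that a real array $C_{ab}$ has {\em cost} at
most $c$ if $\alpha_a\beta_b(c+C_{ab})$ is $c$ times a local distribution. Such
pairs $(c,C)$ form a closed convex cone, so bounds on the cost can be added and
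integrated. A family $\varphi_a$ is {\em centered} if
$\sum_a\alpha_a\varphi_a=0$ for each POVM, and likewise for Bob. Any family can
be centered by subtracting this weighted sum within each POVM.

{\bf Lemma 2:} Let $\varphi_a$ and $\chi_b$ be centered families of bounded
real random variables, and let $C_{ab}=\EE\,\varphi_a\chi_b$.

(i) If $\EE\varphi_a=\EE\chi_b=0$, $\varphi_a\ge-c_1$ and $\chi_b\ge-c_2$, with
$c_1,c_2>0$, then $C$ has cost at most $c_1c_2$.

(ii) In all cases, $C$ has cost at most
$4K_G\max_a\|\varphi_a\|_2\max_b\|\chi_b\|_2$.

{\it Proof:} For (i), use the response probabilities
$\alpha_a(1+\varphi_a/c_1)$ and $\beta_b(1+\chi_b/c_2)$. For (ii), rescale so
that both maxima are $1$. The dual form of Grothendieck's
inequality~\cite{Tsirelson,AGT} states that inner products of vectors of norm
at most $1$ can be written as $C_{ab}=K_G\,\EE\,\sigma_a\sigma'_b$, with random
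signs $\sigma_a,\sigma'_b$. A common random sign makes their means zero.
Centering does not change $C$, so we may center $\sigma_a$ and $\sigma'_b$.
They then lie in $[-2,2]$, and (i) applies. $\Box$

Part (ii) will turn an approximate model into an exact one. To define the
approximate model, fix $\epsilon>0$. Let $N(z)$ and $n(z)$ be the densities on
$\CC$ of the Gaussians of mean zero and variances $\epsilon$ and $1+\epsilon$.
Put $m=\sqrt L$, so that $1/n(m)=\pi(1+\epsilon)\,d^{1/(1+\epsilon)}$. Let
$\lambda_1,\lambda_2$ be independent standard Gaussian vectors in $\CC^d$. For
$\omega=(\omega_1,\omega_2)\in\CC^2$, set
\begin{equation}\label{fields}
\begin{aligned}
  f_a&=N(\bk{u_a}{\lambda_1}-m)\,N(\bk{u_a}{\lambda_2}-\omega_2)/n(m),\\
  g_b&=N(\bk{w_b}{\lambda_2}-m)\,N(\bk{w_b}{\lambda_1}-\omega_1)/n(m).
\end{aligned}
\end{equation}
Below, $\EE$ averages over $\lambda_1,\lambda_2$ only, so $\EE f_a=n(\omega_2)$
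and $\EE g_b=n(\omega_1)$. Alice favors outcomes with a large overlap with
$\lambda_1$, and Bob with $\lambda_2$. The two remaining overlaps are
coordinated through $\omega$, to which we give the weight
\[
  d\Omega=|\omega_1+\bar\omega_2|^2\,d^2\omega_1\,d^2\omega_2.
\]
Note that $\int n(\omega_1)n(\omega_2)\,d\Omega=2(1+\epsilon)$.

{\bf Lemma 3:} With $W=4L/(1+\epsilon)^2-2/(1+\epsilon)$,
\[
  \int\EE[f_ag_b]\,d\Omega=2(1+\epsilon)+W\,|\bk{u_a}{w_b}|^2.
\]

{\it Proof:} Put $X_j=\bk{u_a}{\lambda_j}$, $Y_j=\bk{w_b}{\lambda_j}$ and
$\zeta=\bk{u_a}{w_b}$. Integrating $N(X_2-\omega_2)N(Y_1-\omega_1)$ against
$d\Omega$ gives $|Y_1+\bar X_2|^2+2\epsilon$. The remaining factors,
$N(X_1-m)/n(m)$ and $N(Y_2-m)/n(m)$, are probability densities for $\lambda_1$
and $\lambda_2$ relative to the Gaussian measure. Under them, $X_1$ and $Y_2$
have mean $m/(1+\epsilon)$ and variance $\epsilon/(1+\epsilon)$.

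Now $Y_1$ is $\bar\zeta X_1$ plus independent noise of mean zero and variance
$1-|\zeta|^2$. Similarly, $X_2$ is $\zeta Y_2$ plus such noise. Hence $Y_1$ and
$\bar X_2$ are independent, each with mean $\bar\zeta m/(1+\epsilon)$ and
variance $1-|\zeta|^2/(1+\epsilon)$. The mean of $|Y_1+\bar X_2|^2$ is
therefore $2+W|\zeta|^2$. $\Box$

The means of $Y_1$ and $\bar X_2$ add coherently, while their fluctuations do
not. This is the origin of the factor of two in the next theorem.

{\bf Theorem 3:} $\tilde p_c(\phi_d)\ge(2-o(1))\,L/d$.

{\it Proof:} We call a quantity negligible if it is $O(d^{-j})$ for every $j$.
Implied constants may depend on $\epsilon$, but not on $\omega$ or on the
POVMs. For each of Alice's POVMs let $S=\sum_a\alpha_af_a$ and
$\tilde f_a=f_a-S$, and define $\tilde g_b$ in the same way. These families are
centered and have mean zero. By Lemma~3 and (\ref{frame}), the arrays
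$C^\omega_{ab}=\EE\,\tilde f_a\tilde g_b$ satisfy
\begin{equation}\label{WD}
  \int C^\omega_{ab}\,d\Omega=W D_{ab}.
\end{equation}
We bound the cost of $C^\omega$, using that $0\le f_a,g_b\le O(d)$.

Suppose first that $\max_j|\omega_j|>L$. We have
$\EE f_a^2\le O(d)\,n(\omega_2)$ and $\EE g_b^2\le O(d)\,n(\omega_1)$. By
Lemma~2(ii), the cost is at most $O(d)\sqrt{n(\omega_1)n(\omega_2)}$. Since $n$
has Gaussian tails and $L=\ln d$, the integral of this bound over the region is
negligible.

The remaining region has $\Omega$-measure $O(L^6)$. As a function of
$(\bk{u_a}{\lambda_1},\bk{u_a}{\lambda_2})$, $\sqrt{f_a}$ has a Lipschitz
constant $\ell$ with $\ell^2=O(d^{1/(1+\epsilon)})$. Now $\sqrt S$ is the
Euclidean norm of the vector $(\sqrt{\alpha_af_a})_a$. By (\ref{frame}), it is
therefore an $(\ell/\sqrt d)$-Lipschitz function of $(\lambda_1,\lambda_2)$.
Also, $\EE\sqrt S\le\sqrt{n(\omega_2)}\le1$. Put $\delta=L^{-7}$. The Gaussian
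concentration inequality~\cite{Ledoux} gives
\[
  \Pr\big[\sqrt S>\EE\sqrt S+\delta\big]\le e^{-\delta^2d/\ell^2},
\]
which is negligible. So the event $E=\{S\le n(\omega_2)+3\delta\}$, which
depends on the POVM, fails with negligible probability. Define
\[
  \varphi_a=\tilde f_a1_E-\EE[\tilde f_a1_E].
\]
This family is centered and has mean zero. Both $\EE[\tilde f_a1_E]$ and
$\|\tilde f_a-\varphi_a\|_2$ are negligible. As $\tilde f_a\ge-S$, it follows
that $\varphi_a\ge-n(\omega_2)-4\delta$ for large $d$. Define $\chi_b$ from
$\tilde g_b$ in the same way, and write
\[
  C^\omega_{ab}=\EE\,\varphi_a\chi_b+\EE\,(\tilde f_a-\varphi_a)\chi_b
  +\EE\,\tilde f_a(\tilde g_b-\chi_b).
\]
By Lemma~2(i), the first term costs at most
$n(\omega_1)n(\omega_2)+O(\delta)$. By Lemma~2(ii), the other two have
negligible cost.

Integrating in (\ref{WD}), we find that $WD$ has cost at most
$2(1+\epsilon)+O(1/L)$. Hence (\ref{iso}) is local for
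\[
  pd=\frac{W}{2(1+\epsilon)+O(1/L)}
  =\left(\frac{2}{(1+\epsilon)^3}-o(1)\right)L,
\]
whichever POVMs were fixed. Since $\epsilon>0$ is arbitrary, the theorem
follows. $\Box$

\section{Bell inequalities for very noisy states}

We now show that Theorems 2 and 3 have the correct order. We use the
measurements of the Khot-Vishnoi game~\cite{KV,BRSW}. The local bound of that
game follows from hypercontractivity with a real noise parameter. We gain a
factor of $\ln d$ by making this parameter imaginary. Imaginary correlations
also appear in the study of Krivine's bound on $K_G$~\cite{BMMN}.

For a function $f$ on $\{\pm1\}^k$ and $z\in\CC$, let
\[
  T_zf(y)=\EE_x\,f(x)\prod_{j=1}^k(1+zx_jy_j).
\]
Averages and norms refer to the uniform probability measure. The following is
Beckner's two-point inequality in its product form, which we quote without
proof.

{\bf Theorem 4~\cite{Beckner}:} Let $0<\kappa\le1$, $q=1+\kappa^2$ and
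$1/q+1/q'=1$. Then $\|T_{i\kappa}f\|_{q'}\le\|f\|_q$ for all $k$ and all
$f:\{\pm1\}^k\to\CC$.

Let $k\ge2$ be the order of a Hadamard matrix, with orthogonal rows
$h_1,\dots,h_k\in\{\pm1\}^k$. Consider settings $x,y\in\{\pm1\}^k$ and outcomes
$0,1,\dots,k$. With $\circ$ the entrywise product, define
\begin{align*}
  Q(x,y)&=\sum_{a,b=1}^kP(a,b\,|\,x\circ h_a,\,y\circ h_b),\\
  H(z)&=\EE_{x,y}\,Q(x,y)\prod_{j=1}^k(1+zx_jy_j).
\end{align*}

{\bf Lemma 4:} For $0<\kappa\le1$, every local distribution satisfies
\begin{equation}\label{bell}
  |H(i\kappa)|^{1+\kappa^2}\le k^{2\kappa^2}H(0).
\end{equation}

{\it Proof:} By (\ref{lhv}), $Q(x,y)=\EE_\lambda f_\lambda(x)g_\lambda(y)$,
where $f_\lambda(x)=\sum_{a=1}^kP(a|x\circ h_a,\lambda)$ and $g_\lambda$ is
defined likewise. Both take values in $[0,k]$. Thus
$\|f_\lambda\|_q^q\le k^{\kappa^2}\|f_\lambda\|_1$, and the same holds for
$g_\lambda$. Moreover,
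$H(z)=\EE_\lambda\EE_y\,g_\lambda(y)\,T_zf_\lambda(y)$. H\"older's inequality,
Theorem~4 and Jensen's inequality give
\[
  |H(i\kappa)|\le\EE_\lambda\|f_\lambda\|_q\|g_\lambda\|_q
  \le\left(k^{2\kappa^2}\EE_\lambda\|f_\lambda\|_1\|g_\lambda\|_1\right)^{1/q}.
\]
The last average is $H(0)$. $\Box$

{\bf Theorem 5:} Let $k$ be the order of a Hadamard matrix, with $2\le k\le d$.
Then
\begin{equation}\label{upiso}
  p_c(\phi_d)\le\frac{7.2\,L}{k-1}.
\end{equation}
If moreover $k-1>7.2\,L$, then
\begin{equation}\label{upall}
  p_c^d\le\frac{7.2\,L\,k^2}{(k-1-7.2\,L)\,d^2}.
\end{equation}

{\it Proof:} Take $\rho=\proj{\phi_r}$ in (\ref{noisy}), with $k\le r\le d$.
For the setting $x$, a party measures the orthonormal vectors
$(x\circ h_a)/\sqrt k$ of $\CC^k\subset\CC^d$, for $a=1,\dots,k$. The outcome
$0$ corresponds to the orthogonal complement of $\CC^k$. Since
$h_a\circ h_a=(1,\dots,1)$, the $k^2$ terms of $Q(x,y)$ are equal, and
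\[
  Q(x,y)=\frac pr\,(x\cdot y)^2+(1-p)\frac{k^2}{d^2}.
\]
Expanding $(x\cdot y)^2=k+\sum_{j\ne l}x_jy_jx_ly_l$, we obtain
\begin{align*}
  H(z)&=H(0)+\frac{pk(k-1)}{r}\,z^2,\\
  H(0)&=p\,\frac kr+(1-p)\frac{k^2}{d^2}\ge\frac{k^2}{d^2}.
\end{align*}
If $\rho_p$ is local, Lemma~4 gives
\[
  |H(i\kappa)|\le H(0)\left(\frac{k^2}{H(0)}\right)^{\kappa^2/(1+\kappa^2)}
  \le H(0)\,d^{2\kappa^2}.
\]
Choose $\kappa^2=5/(8L)$, which is less than $1$ for $d\ge2$. Then
$d^{2\kappa^2}=e^{5/4}<7/2$, so
\begin{equation}\label{master}
  \frac{pk(k-1)}{r}\le\frac{1+e^{5/4}}{\kappa^2}\,H(0)\le7.2\,L\,H(0).
\end{equation}
For $r=d$ we have $H(0)\le k/d$, and (\ref{master}) gives (\ref{upiso}). For
$r=k$ we have $H(0)\le p+k^2/d^2$, and it gives (\ref{upall}). $\Box$

Hadamard matrices of order $2(q+1)$ exist for every odd prime
$q$~\cite{Paley}. By the prime number theorem, we may thus take $k\sim d$ in
(\ref{upiso}) and $k\sim14.4\,L$ in (\ref{upall}). Since $14.4^2<208$, Theorems
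2, 3 and 5 combine to give

{\bf Corollary 1:} As $d\to\infty$,
\begin{gather*}
  (2-o(1))\frac{\ln d}{d}\le\tilde p_c(\phi_d)\le p_c(\phi_d)
  \le(7.2+o(1))\frac{\ln d}{d},\\
  \left(\tfrac14-o(1)\right)\frac{\ln^2d}{d^2}\le\tilde p_c^{\,d}\le p_c^d
  \le208\,\frac{\ln^2d}{d^2}.
\end{gather*}

The second order is attained by a state of Schmidt rank only $\Theta(\ln d)$.
The benefit of a small Schmidt rank was noticed, for rank two,
in~\cite{ADGL}. Most of the noise then produces the outcome $0$ and acts as a
detection loss. High-dimensional states are known to tolerate exponentially
small detection efficiencies~\cite{Massar,Laplante}. Inequality (\ref{bell})
does so while also tolerating the noise that falls inside
$\CC^k\otimes\CC^k$.

The visibility up to which all states $\rho_p$ are separable is of order
$1/d^2$~\cite{GB}. The locality threshold therefore exceeds it by a factor of
order exactly $\ln^2d$. In Theorem~2 Bob measures a hidden quantum state, so
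the second line of Corollary~1 also holds for the threshold up to which all
states are unsteerable.

\section{Conclusions}

The threshold $1/K_G(3)$ found in Ref.~\cite{AGT} for the singlet is the exact
visibility up to which all two-qubit states are local for projective
measurements. In dimension $d$, with no restriction on the measurements, the
corresponding visibility is $\Theta(\ln^2d/d^2)$, and that of the maximally
entangled state is $\Theta(\ln d/d)$. This answers the question of
Ref.~\cite{Almeida}. For arbitrary states, the model given there misses a
factor of order $\ln d$. For the maximally entangled state it has the right
order, but asymptotically misses a factor of at least two.

Two questions remain open. The constants in Corollary~1 do not match, and we
do not know whether the constant $2$ of Theorem~3 is optimal. We also do not
know whether Theorem~1 holds for all POVMs, as it does for the
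singlet~\cite{Zhang}.

\begin{thebibliography}{99}

\bibitem{Bell} J. S. Bell, Physics {\bf 1}, 195 (1964).

\bibitem{Werner} R. F. Werner, Phys. Rev. A {\bf 40}, 4277 (1989).

\bibitem{Barrett} J. Barrett, Phys. Rev. A {\bf 65}, 042302 (2002).

\bibitem{Tsirelson} B. S. Tsirelson, J. Sov. Math. {\bf 36}, 557 (1987).

\bibitem{AGT} A. Ac\'\i n, N. Gisin and B. Toner, Phys. Rev. A {\bf 73}, 062105
(2006).

\bibitem{Krivine} J.-L. Krivine, Adv. Math. {\bf 31}, 16 (1979).

\bibitem{Vertesi} T. V\'ertesi, Phys. Rev. A {\bf 78}, 032112 (2008).

\bibitem{Hirsch} F. Hirsch, M. T. Quintino, T. V\'ertesi, M. Navascu\'es and
N. Brunner, Quantum {\bf 1}, 3 (2017).

\bibitem{Designolle} S. Designolle, G. Iommazzo, M. Besan\c con, S. Knebel,
P. Gel\ss{} and S. Pokutta, Phys. Rev. Research {\bf 5}, 043059 (2023).

\bibitem{Capibara} {\it Capibara.jl: A user-friendly Julia package for
two-qubit steering and Bell nonlocality}, arXiv:2612.28059.

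\bibitem{Zhang} Y. Zhang, A. Zang, X. Bai and Y. Chen, {\it Exact locality
bound for two-qubit Werner states}, arXiv:2612.41286.

\bibitem{Fillettaz} M. Fillettaz, F. Hirsch, S. Designolle and N. Brunner,
Phys. Rev. A {\bf 98}, 022115 (2018).

\bibitem{Almeida} M. L. Almeida, S. Pironio, J. Barrett, G. T\'oth and
A. Ac\'\i n, Phys. Rev. Lett. {\bf 99}, 040403 (2007).

\bibitem{WJD} H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett.
{\bf 98}, 140402 (2007).

\bibitem{KO} M. Kotowski and M. Oszmaniec, {\it Pretty-good simulation of all
quantum measurements by projective measurements}, arXiv:2501.09339.

\bibitem{KV} S. Khot and N. Vishnoi, in {\it Proc. 46th IEEE FOCS} (2005),
p.~53.

\bibitem{BRSW} H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, {\it
Near-optimal and explicit Bell inequality violations}, arXiv:1012.5043.

\bibitem{Palazuelos} C. Palazuelos, Phys. Rev. Lett. {\bf 109}, 190401 (2012).

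\bibitem{Cavalcanti} D. Cavalcanti, A. Ac\'\i n, N. Brunner and T. V\'ertesi,
Phys. Rev. A {\bf 87}, 042104 (2013).

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys.
Rev. Lett. {\bf 23}, 880 (1969).

\bibitem{ADGL} A. Ac\'\i n, T. Durt, N. Gisin and J. I. Latorre, Phys. Rev. A
{\bf 65}, 052325 (2002).

\bibitem{ZhangChen} Y.-X. Zhang and J.-L. Chen, {\it Exact POVM steering bound
for high-dimensional Werner states}, arXiv:2612.03902.

\bibitem{Ledoux} M. Ledoux, {\it The Concentration of Measure Phenomenon}
(AMS, Providence, 2001). We use the following form: a $\Lambda$-Lipschitz
function of a standard complex Gaussian vector exceeds its mean by more than
$\delta$ with probability at most $e^{-\delta^2/\Lambda^2}$.

\bibitem{BMMN} M. Braverman, K. Makarychev, Y. Makarychev and A. Naor, Forum
Math. Pi {\bf 1}, e4 (2013).

\bibitem{Beckner} W. Beckner, Ann. Math. {\bf 102}, 159 (1975).

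\bibitem{Paley} R. E. A. C. Paley, J. Math. Phys. (MIT) {\bf 12}, 311 (1933).

\bibitem{Massar} S. Massar, Phys. Rev. A {\bf 65}, 032121 (2002).

\bibitem{Laplante} S. Laplante, M. Lauri\`ere, A. Nolin, J. Roland and
G. Senno, Quantum {\bf 2}, 72 (2018).

\bibitem{GB} L. Gurvits and H. Barnum, Phys. Rev. A {\bf 66}, 062311 (2002).

\end{thebibliography}

\end{document}
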